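# Global weak solutions for stress-diffusive viscoelastic fluids without the assumption of spherical elastic response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček, Málek, Průša and Süli proved large-data existence for a viscoelastic fluid whose free energy contains $|\nabla\operatorname{tr}B|^2$, assuming that the elastic tensor $B$ is a multiple of the identity. We remove this assumption. We construct global weak solutions of the tensorial Oldroyd-B, Giesekus (mobility less than one) and Johnson–Segalman models with this energy, in every dimension $d\ge2$ and for all finite-energy data. Only the trace of $B$ diffuses. Compactness of the other components comes from a pointwise energy inequality for Young measures. The scalar theorem is recovered under weaker assumptions on the data.

## 1. Introduction

### 1.1. The system

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, let $T>0$, and put $Q=(0,T)\times\Omega$. We normalise the density to one. The velocity $v$, the pressure $p$ and the symmetric positive definite tensor $B$ satisfy

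$$
\begin{gathered}
\operatorname{div}v=0,\qquad \partial_tv+\operatorname{div}(v\otimes v)-\nu\Delta v+\nabla p=\operatorname{div}(aS-\sigma\nabla b\otimes\nabla b),\\
\partial_tB+v\cdot\nabla B=KB+BK^{T}-(\alpha I+\beta B)S,\\
b=\operatorname{tr}B,\qquad S=\mu(B-I)-2\sigma(\Delta b)B,
\end{gathered}\tag{1.1}
$$

with $v=0$ and $\partial_nb=0$ on $\partial\Omega$. Here

$$K=\tfrac{1+a}2L-\tfrac{1-a}2L^T,\qquad L=\nabla v=(\partial_jv_i)_{ij},$$

and the constants satisfy $\nu,\mu,\sigma>0$, $a\in\mathbb R$, $\alpha,\beta\ge0$, $\alpha+\beta>0$.

The free energy is $\frac\mu2(\operatorname{tr}B-d-\ln\det B)+\frac\sigma2|\nabla\operatorname{tr}B|^2$. It was introduced by Málek, Průša, Skřivan and Süli [2], and it is the starting point of [1, §3].

The choice $a=1$, $\beta=0$ gives the diffusive Oldroyd-B model with this energy. The choice $a=1$, $\beta>0$ gives the Giesekus model with mobility $\beta/(\alpha+\beta)$. Values $|a|<1$ give Johnson–Segalman models.

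If $a=\alpha=0$ and $B=sI$, then (1.1) is the scalar system analysed in [1]:

$$
\begin{gathered}
\partial_tv+\operatorname{div}(v\otimes v)-\nu\Delta v+\nabla p=-\sigma_*\operatorname{div}(\nabla s\otimes\nabla s),\qquad\operatorname{div}v=0,\\
\nu_1(\partial_ts+v\cdot\nabla s)+\mu_*(s^2-s)-2\sigma_*s^2\Delta s=0,
\end{gathered}\tag{1.2}
$$

with $\nu_1=d/\beta$, $\mu_*=d\mu$ and $\sigma_*=d^2\sigma$.

### 1.2. Previous results

Bulíček, Málek, Průša and Süli [1, Theorem 4.1] proved that (1.2) has a global weak solution if $s_0\in H^1$ is positive and $s_0,1/s_0\in L^\infty$. A compressible analogue was treated in [3]. A heat-conducting model without the Korteweg stress was treated in [4]. All three papers assume that $B$ is spherical.

The large-data results for a full tensor concern other systems.

* Without diffusion, Lions and Masmoudi [5] treated the corotational Oldroyd model. For the Giesekus model, Masmoudi [6] proved weak stability and Bulíček, Los and Málek [7] proved existence in three dimensions. Bulíček, Los and Woźnicki [8] added heat conduction. The Giesekus results need $\beta>0$.
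* With a full Laplacian $\Delta B$, the Oldroyd-B model was treated in two dimensions by Barrett and Boyaval [9] and by Constantin and Kliegl [10]. In three dimensions, Bathory, Bulíček and Málek [11] proved existence using both $\Delta B$ and an additional term $|B-I|^2$ in the energy.

To my knowledge, no large-data existence theorem was known for (1.1) with non-spherical $B$, even for $d=2$. The energy controls no derivative of the traceless part of $B$. Yet this part multiplies $\nabla v$ and $\Delta b$, which a priori converge only weakly along approximations.

### 1.3. The new result

After rescaling $x$, $t$ and $v$, we may assume $\mu=2\sigma=1$. Put $m=1-\Delta b$, so that $S=mB-I$. With $|\cdot|$ the Frobenius norm, define

$$
\begin{aligned}
\mathcal F(B,L,m)&=KB+BK^T-(\alpha I+\beta B)(mB-I),\\
\psi(B)&=\operatorname{tr}B-d-\ln\det B,\\
E(v,B)&=\int_\Omega\tfrac12|v|^2+\tfrac12\psi(B)+\tfrac14|\nabla b|^2,\\
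\mathcal D(B,m)&=\tfrac\alpha2|B^{-1/2}S|^2+\tfrac\beta2|S|^2
=\tfrac\alpha2\big(bm^2-2dm+\operatorname{tr}B^{-1}\big)+\tfrac\beta2|S|^2 .
\end{aligned}
$$

Direct computation gives

$$\operatorname{tr}\mathcal F=2aL:B-m(\alpha b+\beta|B|^2)+\alpha d+\beta b,\tag{1.3}$$

$$\tfrac12(mI-B^{-1}):\mathcal F=aS:L-\mathcal D.\tag{1.4}$$

Let $\mathcal V(\Omega)$ be the space of smooth, compactly supported, divergence-free fields. Let $H(\Omega)$ and $V(\Omega)$ be its closures in $L^2$ and $H^1$. We say that *$D_vf=g$ with datum $f_0$* if

$$\int_Qf(\partial_t\varphi+v\cdot\nabla\varphi)+g\varphi=-\int_\Omega f_0\varphi(0)\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\mathbb R^d).$$

**Definition.** A *weak solution* is a triple $(v,B,m)$ with

$$v\in C_w([0,T];H(\Omega))\cap L^2(0,T;V(\Omega)),\quad B\in C([0,T];L^2),\quad b\in C_w([0,T];H^1),$$

such that each $B(t)$ is symmetric positive definite a.e., $bm$ and $\mathcal F(B,\nabla v,m)$ belong to $L^1(Q)$, and the following hold.

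* **(W1)** For all divergence-free $w\in C_c^\infty([0,T)\times\Omega)$,
$$\int_Q-v\cdot\partial_tw+\big(\nu\nabla v-v\otimes v+aS-\tfrac12\nabla b\otimes\nabla b\big):\nabla w=\int_\Omega v_0\cdot w(0).$$
* **(W2)** $D_vB=\mathcal F(B,\nabla v,m)$ with datum $B_0$.
* **(W3)** $\int_Q(m-1)b\varphi=\int_Q\nabla b\cdot\nabla(b\varphi)$ for all $\varphi\in C^1(\overline Q)$.

Since $b>0$, (W3) determines $m$. It expresses $bm=b-b\Delta b$ together with the Neumann condition. The definition contains no defect measure.

**Theorem 1.** *Let $v_0\in H(\Omega)$. Let $B_0$ be measurable and symmetric positive definite a.e., with finite energy:*

$$b_0:=\operatorname{tr}B_0\in H^1(\Omega),\qquad \ln\det B_0\in L^1(\Omega).$$

*Assume one of the following:*

* **(I)** $\alpha>0$, $\beta\ge0$, $a\in\mathbb R$;
* **(II)** $\alpha=a=0$, $\beta>0$, *and* $1/b_0\in L^1(\Omega)$.

*Then (1.1) has a weak solution. For every $t\in[0,T]$ it satisfies*

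$$E(v(t),B(t))+\int_0^t\!\!\int_\Omega\nu|\nabla v|^2+\mathcal D(B,m)\le E(v_0,B_0),\tag{1.5}$$

*and $\|v(t)-v_0\|_2+\|B(t)-B_0\|_2+\|b(t)-b_0\|_{H^1}\to0$ as $t\to0$.*

*In case (I), $m\in L^1(Q)$ and $\int_Q(m-1)\varphi=\int_Q\nabla b\cdot\nabla\varphi$ for all $\varphi\in C^1(\overline Q)$.*

*If $a=0$, then*

$$\min\{1,\operatorname{ess\,inf}b_0\}\le b\le\max\{d,\operatorname{ess\,sup}b_0\},\quad\text{and }B\text{ is spherical if }B_0\text{ is.}\tag{1.6}$$

**Corollary 2.** *The scalar system (1.2) has a weak solution satisfying the energy inequality whenever $v_0\in H(\Omega)$, $0<s_0\in H^1$ and $1/s_0\in L^1$. If also $s_0,1/s_0\in L^\infty$, this solution has all the properties stated in [1, Theorem 4.1].*

Case (I) includes the three-dimensional Oldroyd-B model with the energy of [2] and no further regularisation. The endpoint $\alpha=0$, $a\ne0$ is not covered, because I cannot prove Lemma 5 there. Nothing is claimed for $\sigma=0$.

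### 1.4. Method

Write $B=bN$. We show that, at almost every point, the oscillations of $\nabla v$ and $b\Delta b$ are controlled by those of $N$. This follows by adding two inequalities, one for the Stokes operator and one for the heat operator, in which the leading coupling terms cancel. The variance of $N$ then satisfies a transport inequality that forces it to vanish.

The idea of transporting a compactness defect is due to Lions and Masmoudi [5, 6]. An energy identity in the biting sense, for Stokes systems with $L^2$ stresses, is proved in [7]. Our stresses are not known to lie in $L^2$, so Section 3 proves an $L^1$ substitute. Section 4 constructs the approximate solutions, and Section 5 passes to the limit.

## 2. Standard tools

Subsequences are not relabelled. Functions are extended by zero before convolutions or Fourier multipliers are applied to them.

**Young measures** [12, §3]. A bounded sequence $Y_n$ in $L^1(Q;\mathbb R^k)$ has a subsequence that generates a family of probability measures indexed by $(t,x)\in Q$. We write $\langle\cdot\rangle$ for the expectation, which is a function of $(t,x)$. For a Carathéodory function $f$:

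* if $f(\cdot,Y_n)$ is equi-integrable, it converges weakly in $L^1$ to $\langle f(\cdot,Y)\rangle$;
* if $f\ge0$, then $\int_Q\langle f(\cdot,Y)\rangle\le\liminf\int_Qf(\cdot,Y_n)$.

A component of $Y_n$ converges in measure if and only if its marginal is a.e. a Dirac mass. Sequences converging in measure may be adjoined to $Y_n$ as such components.

**Renormalisation** (DiPerna–Lions [13, §II]). Let $v\in L^2(0,T;V(\Omega))$, $f\in L^\infty(Q;\mathbb R^k)$ and $g\in L^1(Q;\mathbb R^k)$. Suppose that $D_vf=g$ with datum $f_0\in L^\infty$. Then $f\in C([0,T];L^1)$, $f(0)=f_0$, and

$$D_v\Theta(f)=\Theta'(f)g\quad\text{with datum }\Theta(f_0),\qquad\text{for all }\Theta\in C^1(\mathbb R^k).\tag{2.1}$$

After extension by zero, this is the usual whole-space consequence of the commutator lemma.

**Singular integrals** [14, Ch. I, §5]. For $z=(t,x)$ put $[z]=|t|^{1/2}+|x|$. Suppose that a convolution operator is bounded on $L^2(\mathbb R^{1+d})$ and that its kernel $k$, away from the origin, satisfies

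$$\sup_{z'\neq0}\int_{[z]\ge4[z']}|k(z-z')-k(z)|\,dz<\infty.\tag{2.2}$$

Then the operator extends continuously from $L^1$ to weak $L^1$.

We fix an even mollifier $\rho\ge0$ supported in the unit ball of $\mathbb R^d$, and put $\rho_\kappa=\kappa^{-d}\rho(\cdot/\kappa)$. It acts in $x$ only. Convolution with $\rho_0$ means the identity.

## 3. A pointwise energy inequality for oscillations

**Proposition 3.** *Let $F_n\rightharpoonup0$ weakly in $L^1(Q)$, and let $G_n$ be bounded in $L^1(Q)$. Assume one of the following.*

**(a)** *There are scalar functions $z_n\to0$ in $L^1(Q)$ with $\partial_tz_n-\Delta z_n=F_n$ and $G_n=\Delta z_n$.*

**(b)** *There are divergence-free fields $w_n\to0$ in $L^1(Q)$ with $G_n=\nu\nabla w_n$. There are also $\kappa_n\to0$ and $R_n\to0$ in $L^1(Q)$ such that, on each cylinder $O\Subset Q$ and for all large $n$,*

$$\partial_tw_n-\nu\Delta w_n=\operatorname{div}(\rho_{\kappa_n}*\rho_{\kappa_n}*F_n+R_n)$$

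*against divergence-free test functions.*

*Then every Young measure generated by $(F_n,G_n)$ satisfies*

$$\langle|F+2G|^2\rangle\le\langle|F|^2\rangle\quad\text{a.e. in }Q.$$

*In particular, $\langle G\cdot(F+G)\rangle\le0$ at a.e. point where $\langle|F|^2\rangle<\infty$.*

**Proof.** In case (a), put $\nu=1$, $\kappa_n=0$ and $\Pi=1$. In case (b), let $\Pi(\xi)$ be the orthogonal projection on matrices given by

$$\Pi(\xi)F=\big((I-\omega\otimes\omega)F\omega\big)\otimes\omega,\qquad\omega=\xi/|\xi|.$$

Let $\mathcal T$ be the Fourier multiplier on $\mathbb R^{1+d}$ with symbol

$$M(\tau,\xi)=-\frac{\nu|\xi|^2}{i\tau+\nu|\xi|^2}\,\Pi(\xi).$$

Define $U_nf=f+2\mathcal T(\rho_{\kappa_n}*\rho_{\kappa_n}*f)$. Its symbol is $M_n=I+2\hat\rho(\kappa_n\xi)^2M$.

*Step 1: three properties of $U_n$.*

(i) *$U_n$ is a contraction on $L^2$.* The matrix $I+2M$ is unitary: it acts as $(i\tau-\nu|\xi|^2)/(i\tau+\nu|\xi|^2)$ on the range of $\Pi$ and as the identity on its kernel. Since $0\le\hat\rho^2\le1$, the symbol $M_n$ is a convex combination of $I$ and $I+2M$.

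(ii) *$\mathcal T$ and $U_n$ are of weak type $(1,1)$, uniformly in $n$.* Let $P(\xi)$ be smooth for $\xi\neq0$ and homogeneous of degree $j\ge0$. Then

$$\big|\mathscr F^{-1}_\xi\big(Pe^{-\nu t|\xi|^2}\big)(x)\big|\le C[z]^{-d-j}\qquad(t>0).\tag{3.1}$$

Indeed, integration by parts bounds the dyadic piece $|\xi|\sim\lambda$ by $C_l\lambda^{d+j}(1+\lambda[z])^{-l}$ for every $l$, and these bounds sum to (3.1).

The kernel $k$ of $\mathcal T$ vanishes for $t<0$. For $t>0$, (3.1) gives

$$|k|+[z]\,|\nabla k|+[z]^2|\partial_tk|\le C[z]^{-d-2}.$$

Put $r=[z']$. The integrand in (2.2) is at most $Cr[z]^{-d-3}$ when $|t|>r^2$. When $|t|\le r^2$, we have $|x|\ge3r$ and the integrand is at most $C|x|^{-d-2}$. Both contributions are bounded independently of $r$, so (2.2) holds. Mollification is a contraction on $L^1$, which gives the uniformity in $n$.

(iii) *If $g_n\rightharpoonup0$ in $L^2(Q)$ and $\varphi\in C_c^\infty(Q)$, then $U_n(\varphi g_n)-\varphi U_ng_n\to0$ in $L^2$.* This is a version of Tartar's commutation lemma [15]. The norm in question is at most

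$$C\int|\hat\varphi(\zeta')|\,\big\|(M_n(\cdot+\zeta')-M_n)\hat g_n\big\|_2\,d\zeta'.$$

For fixed $\zeta'$,

$$|M_n(\zeta+\zeta')-M_n(\zeta)|\le C\kappa_n|\zeta'|+2|M(\zeta+\zeta')-M(\zeta)|.$$

The last term tends to zero as $|\zeta|\to\infty$, because $M$ is continuous away from the origin and invariant under $(\tau,\xi)\mapsto(\lambda^2\tau,\lambda\xi)$. On bounded sets, $\hat g_n\to0$ in $L^2$. So the inner norm tends to zero for each $\zeta'$, and dominated convergence applies.

*Step 2: $F_n+2G_n-U_nF_n\to0$ in measure on $Q$.*

In case (b), put $f_n=\rho_{\kappa_n}*\rho_{\kappa_n}*F_n+R_n$ and

$$\tilde w_n(t)=\int_{-\infty}^te^{\nu(t-s)\Delta}\,\mathbb P\operatorname{div}f_n(s)\,ds,$$

where $\mathbb P$ is the Leray projection on $\mathbb R^d$. By (3.1) with $j=1$, this is a space-time convolution with a locally integrable kernel. The $f_n$ are bounded in $L^1$, have uniformly bounded supports, and tend to zero as distributions. Approximating the kernel in $L^1_{\rm loc}$ by smooth kernels shows that $\tilde w_n\to0$ in $L^1_{\rm loc}$.

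On a cylinder $O\Subset Q$, the difference $r_n=w_n-\tilde w_n$ solves the homogeneous Stokes system for large $n$ and tends to zero in $L^1(O)$. Its vorticity $\nabla r_n-(\nabla r_n)^T$ solves the heat equation, so it tends to zero in $C^\infty_{\rm loc}(O)$. Moreover,

$$\Delta r_n=\operatorname{div}\big(\nabla r_n-(\nabla r_n)^T\big).$$

Interior elliptic estimates at a.e. time give $\nabla r_n\to0$ in $L^1_{\rm loc}(O)$. In particular, $\nabla\tilde w_n\in L^1_{\rm loc}(O)$.

The identity $\nu\nabla\tilde w_n=\mathcal Tf_n$ holds when $\tilde w_n$ and $f_n$ are replaced by their space-time mollifications. Removing the mollification by means of (ii), it holds a.e. in $O$. Also $\mathcal TR_n\to0$ in measure, by (ii). This proves the claim in case (b).

In case (a), let $\tilde z_n$ be the heat potential of $F_n$. Then $z_n-\tilde z_n$ is caloric and tends to zero in $L^1(Q)$, hence in $C^\infty_{\rm loc}(Q)$. As above, $\Delta\tilde z_n=\mathcal TF_n$ a.e. in $Q$, and the claim follows.

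*Step 3: truncation.* Let $\tau_k(F)=F\min\{1,k/|F|\}$ and $F_n^k=\tau_k(F_n)-\langle\tau_k(F)\rangle$. For fixed $k$, this sequence is bounded and weakly null in $L^2(Q)$. The function $\langle\tau_k(F)\rangle$ is the weak $L^1$ limit of $\tau_k(F_n)-F_n$. Therefore, by equi-integrability,

$$\sup_n\|F_n-F_n^k\|_1\le2\sup_n\|F_n-\tau_k(F_n)\|_1\to0\qquad(k\to\infty).\tag{3.2}$$

By (i) and (iii), for $\varphi\in C_c^\infty(Q)$,

$$\limsup_n\int\varphi^2|U_nF_n^k|^2\le\lim_n\int\varphi^2|F_n^k|^2\le\int\varphi^2\langle|\tau_k(F)|^2\rangle.$$

Fix $R>0$ and put $\chi(y)=\min\{|y|^2,R\}$. Let $g_k$ be a weak-$*$ cluster point of $(\chi(U_nF_n^k))_n$ in $L^\infty(Q)$. Since $\varphi$ is arbitrary,

$$g_k\le\langle|\tau_k(F)|^2\rangle\le\langle|F|^2\rangle\quad\text{a.e.}$$

By Step 2, $\chi(U_nF_n)$ converges weakly to $\langle\chi(F+2G)\rangle$. As $\chi$ is bounded and Lipschitz, (ii) and (3.2) give

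$$\|g_k-\langle\chi(F+2G)\rangle\|_{L^1(Q)}\le\sup_n\|\chi(U_nF_n^k)-\chi(U_nF_n)\|_{L^1(Q)}\to0.$$

Hence $\langle\chi(F+2G)\rangle\le\langle|F|^2\rangle$ a.e. Let $R\to\infty$. ∎

## 4. The system with mollified velocity

We regularise the velocity in the manner of Leray. For small $\kappa>0$, put $\Omega_\kappa=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>2\kappa\}$.

If $v\in C_w([0,T];H(\Omega_\kappa))$, then $u=\rho_\kappa*v$ is divergence-free, smooth in $x$, and compactly supported in $\Omega$. Its flow $X_t$ consists of measure-preserving diffeomorphisms of $\Omega$. We write $\tilde f(t,y)=f(t,X_t(y))$. A dot denotes the derivative along this flow.

**Proposition 4.** *Let $v_0\in H(\Omega_\kappa)$. Let $B_0$ be symmetric positive definite, with $B_0,B_0^{-1}\in L^\infty$ and $b_0\in H^1$. Then there exist*

$$v\in C_w([0,T];H(\Omega_\kappa))\cap L^2(0,T;V(\Omega_\kappa)),\qquad B\in L^\infty(Q),\qquad m\in L^2(Q),$$

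*with $v(0)=v_0$, $b\in L^\infty(0,T;H^1)$ and $1/b\in L^\infty(Q)$, such that the following hold with $u=\rho_\kappa*v$.*

1. *For a.e. $t$, all $w\in V(\Omega_\kappa)$ and all $\varphi\in H^1(\Omega)$,*
$$\frac d{dt}\int v\cdot w+\int(\nu\nabla v-v\otimes u):\nabla w+\int_\Omega\big(aS-\tfrac12\nabla b\otimes\nabla b\big):\nabla(\rho_\kappa*w)=0,\tag{4.1}$$
$$\int_\Omega(m-1)\varphi=\int_\Omega\nabla b\cdot\nabla\varphi.\tag{4.2}$$
2. *Along a.e. trajectory, $B$ is absolutely continuous and positive definite, starts from $B_0$, and solves $\dot B=\mathcal F(B,\nabla u,m)$.*
3. *Inequality (1.5) holds for a.e. $t$. If $a=0$, then (1.6) holds.*

**Proof.** Let $J=(1-\varepsilon\Delta_N)^{-1}$, where $\Delta_N$ is the Neumann Laplacian. This operator is a self-adjoint contraction on $L^2$ and a contraction on $H^1$. It satisfies $\operatorname{ess\,inf}f\le Jf\le\operatorname{ess\,sup}f$. We first replace (4.2) by

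$$c=Jb,\qquad m=1+\frac{b-c}\varepsilon=1-\Delta_Nc.\tag{4.3}$$

*Step 1: the equation for $B$ with a given velocity.* Let $v\in C([0,T];H(\Omega_\kappa))$. In Lagrangian variables the equation is

$$\tilde B(t)=B_0+\int_0^t\mathcal F\Big(\tilde B,\widetilde{\nabla u},1+\frac{\tilde b-J_s\tilde b}\varepsilon\Big)ds,\qquad J_sf=\big(J(f\circ X_s^{-1})\big)\circ X_s.\tag{4.4}$$

Each $J_s$ is a contraction on $L^\infty$ and on $L^2$. Picard iteration gives a unique local bounded symmetric solution, which continues as long as it stays bounded. If $a=0$, the iteration preserves spherical tensors.

We can write

$$\mathcal F=ZB+BZ^T+\alpha I,\qquad Z=K-\tfrac m2(\alpha I+\beta B)+\tfrac\beta2I.$$

Hence, along trajectories,

$$B\ge\Psi B_0\Psi^T>0,\qquad\text{where }\dot\Psi=Z\Psi,\quad\Psi(0)=I.\tag{4.5}$$

In particular $b^2/d\le|B|^2\le b^2$. With $\Lambda=2|a|\|\nabla u\|_\infty$, we claim that

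$$b_-(t):=\min\{1,\operatorname{ess\,inf}b_0\}e^{-\Lambda t}\le b\le\max\{d,\|b_0\|_\infty\}e^{\Lambda t}=:b_+(t).\tag{4.6}$$

By (1.3), $\dot b=\gamma(c-b)+r$, where

$$\gamma=\frac{\alpha b+\beta|B|^2}{\varepsilon}\ge0,\qquad r=2a\nabla u:B+\alpha(d-b)+\beta(b-|B|^2).$$

We have $r\le\Lambda b$ where $b\ge d$, and $r\ge-\Lambda b$ where $b\le1$. Put $\theta(t)=\|\max\{b(t)-b_+(t),0\}\|_\infty$. Since $c\le b_++\theta$, the derivative of $b-b_+$ along trajectories is at most $(\gamma+\Lambda)\theta$ wherever $b>b_+$. So $\theta(t)\le C\int_0^t\theta$ on compact intervals of existence, and $\theta=0$. The lower bound follows in the same way from $b_--b$.

Thus $B$ exists on $[0,T]$, and $B^{-1}$ is bounded by (4.5).

The solution depends continuously on $v$. If $v_j\to v$ in $C([0,T];L^2)$, the flows and their inverses converge uniformly. The corresponding composition operators, and hence the operators $J_s$, converge strongly on $L^2$. By (4.6), the integrand in (4.4) is uniformly Lipschitz in $\tilde B$ for the $L^2$ norm. Gronwall's lemma gives $B_j(t)\to B(t)$ in $L^2$ and $c_j(t)\to c(t)$ in $H^1$, for every $t$.

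*Step 2: the energy identity.* Put

$$\mathcal E_\varepsilon(b)=\frac1\varepsilon\int_\Omega(b-c)b=\|\nabla c\|_2^2+\frac1\varepsilon\|b-c\|_2^2 .$$

Since $c$ minimises the last expression over $H^1$, we have $\mathcal E_\varepsilon(b_0)\le\|\nabla b_0\|_2^2$.

The flow preserves measure, so $\frac d{dt}\int b^2=2\int b\dot b$. Next, $\partial_tb=\dot b-\operatorname{div}(bu)$ is bounded in $(H^1)^*$, and $J:(H^1)^*\to H^1$ is bounded and symmetric. Hence

$$\frac d{dt}\int bc=2\int(c\dot b+b\,u\cdot\nabla c).$$

As $b=c-\varepsilon\Delta c$ with $c\in H^2_{\rm loc}$, and $u$ is divergence-free with compact support,

$$\int b\,u\cdot\nabla c=\varepsilon\int\nabla c\otimes\nabla c:\nabla u.$$

Combining these identities with (1.4) gives

$$\frac d{dt}\Big(\tfrac12\int\psi(B)+\tfrac14\mathcal E_\varepsilon(b)\Big)+\int\mathcal D(B,m)=\int\big(aS-\tfrac12\nabla c\otimes\nabla c\big):\nabla u.\tag{4.7}$$

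*Step 3: Galerkin approximation.* Let $V_k$ be spanned by the first $k$ Stokes eigenfunctions of $\Omega_\kappa$, and take $\varepsilon=1/k$. For $v\in C([0,T];V_k)$, let $B,c,m$ be given by Step 1. Define $\mathcal Sv\in C([0,T];V_k)$ by

$$\int\mathcal Sv(t)\cdot w=\int v_0\cdot w-\int_0^t\!\!\int\Big[(\nu\nabla v-v\otimes u):\nabla w+\big(aS-\tfrac12\nabla c\otimes\nabla c\big):\nabla(\rho_\kappa*w)\Big]$$

for $w\in V_k$. By Step 1, $\mathcal S$ is continuous and maps bounded sets to equi-Lipschitz sets, so it is compact.

Suppose that $v=\lambda\mathcal Sv$ with $0<\lambda\le1$. Differentiate in time, test with $v$, and add (4.7). This gives

$$\tfrac12\|v(t)\|_2^2+\tfrac12\int\psi(B(t))+\tfrac14\mathcal E_\varepsilon(b(t))+\int_0^t\!\!\int\nu|\nabla v|^2+\mathcal D\le E(v_0,B_0).\tag{4.8}$$

Schaefer's theorem yields a fixed point $v_k$. Denote the associated functions by $B_k,c_k,m_k$.

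*Step 4: compactness of $v_k$ and $b_k$.* By (4.8), $\nabla u_k$ is uniformly bounded. By (4.6), so are $B_k$ and $1/b_k$. The bound on $\mathcal D$ then bounds $S_k$ in $L^2(Q)$, and hence also $m_k=(\operatorname{tr}S_k+d)/b_k$.

It follows that $\partial_tv_k$ is bounded in $L^2(0,T;V(\Omega_\kappa)^*)$. Likewise $\partial_tb_k$ and $\partial_tc_k=J\partial_tb_k$ are bounded in $L^2(0,T;(H^1)^*)$. Moreover, $c_k$ is bounded in $L^\infty(0,T;H^1)$ and $\|b_k-c_k\|_2^2\le C/k$. The Aubin–Lions–Simon lemma [16] gives

$$v_k\to v\ \text{ in }L^2(Q)\text{ and }C_w([0,T];L^2),\qquad u_k\to u\ \text{ in }C([0,T];C^2),$$

$$b_k,\,c_k\to b\ \text{ in }C([0,T];L^2),\qquad m_k\rightharpoonup m\ \text{ in }L^2(Q).$$

Now (4.3) gives (4.2). Furthermore,

$$\int_Q|\nabla c_k|^2=\int_Q(m_k-1)c_k\to\int_Q(m-1)b=\int_Q|\nabla b|^2,$$

so $\nabla c_k\to\nabla b$ in $L^2(Q)$.

*Step 5: compactness of $B_k$.* Compose each function with its own flow. Then $\tilde b_k\to\tilde b$ and $\tilde m_k\rightharpoonup\tilde m$ in $L^2(Q)$, while $\widetilde{\nabla u_k}\to\widetilde{\nabla u}$ uniformly. After passing to a subsequence, $\tilde b_k(\cdot,y)\to\tilde b(\cdot,y)$ in $L^2(0,T)$ for a.e. $y$.

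Fix such a $y$, and put $\theta_k(y)=\|\tilde m_k(\cdot,y)\|_{L^2(0,T)}$. Along any subsequence on which $\theta_k(y)$ is bounded, $\tilde B_k(\cdot,y)$ is bounded in $H^1(0,T)$, hence precompact in $C([0,T])$. Every limit $\hat B$ satisfies

$$\partial_t\hat B=\mathcal F(\hat B,\widetilde{\nabla u},\hat m),\qquad\hat B(0)=B_0(y),\qquad\operatorname{tr}\hat B=\tilde b(\cdot,y),$$

for some $\hat m\in L^2(0,T)$. In particular $\partial_t\tilde b(\cdot,y)\in L^2(0,T)$. Taking the trace gives

$$\hat m=\frac{2a\widetilde{\nabla u}:\hat B+\alpha d+\beta\tilde b-\partial_t\tilde b}{\alpha\tilde b+\beta|\hat B|^2}.$$

The denominator is bounded away from zero. So two such limits satisfy

$$|\partial_t(\hat B_1-\hat B_2)|\le C(1+|\partial_t\tilde b|)\,|\hat B_1-\hat B_2|,$$

and they coincide by Gronwall's lemma.

Consequently, for each $R$ and a.e. $y$,

$$\mathbf 1_{\{\theta_k(y)\le R,\ \theta_l(y)\le R\}}\,\sup_t|\tilde B_k-\tilde B_l|(t,y)\to0\qquad(k,l\to\infty).$$

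Since $|\{\theta_k>R\}|\le C/R^2$ and the $B_k$ are uniformly bounded, $\tilde B_k$ is Cauchy in $L^2(Q)$. Hence $B_k\to B$ in $L^p(Q)$ for all $p<\infty$.

We can now pass to the limit in the Galerkin equations and in (4.4). This gives (4.1) and the differential equation for $B$. Positivity follows again from (4.5), since $Z$ is integrable along a.e. trajectory.

The sequences $m_k$, $\sqrt{b_k}\,m_k$ and $S_k$ converge weakly in $L^2$ to $m$, $\sqrt b\,m$ and $S$. Weak lower semicontinuity, with Fatou's lemma for $\psi(B_k)$ and $\operatorname{tr}B_k^{-1}$, turns (4.8) into (1.5) for a.e. $t$. Finally, (1.6) follows from Step 1, since $\Lambda=0$ when $a=0$. ∎

## 5. Proof of Theorem 1

### 5.1. Approximation and uniform bounds

Choose $v_{0,n}\in\mathcal V(\Omega)$ converging to $v_0$ in $L^2$. Choose $\kappa_n\to0$ with $\operatorname{supp}v_{0,n}\subset\Omega_{\kappa_n}$. Put

$$B_{0,n}=\frac{\min\{b_0,n\}}{b_0}B_0+\frac1nI.$$

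Then $b_{0,n}\to b_0$ in $H^1$, $B_{0,n}\to B_0$ a.e. and in $L^2$, and $b_{0,n}\ge\min\{b_0,1\}$. Also

$$\ln\det B_0-d\ln(1+b_0)\le\ln\det B_{0,n}\le d\ln(1+b_0).$$

Hence $E(v_{0,n},B_{0,n})\to E(v_0,B_0)$.

Let $(v_n,B_n,m_n)$ be given by Proposition 4. Write

$$u_n=\rho_{\kappa_n}*v_n,\quad L_n=\nabla u_n,\quad q_n=b_nm_n,\quad N_n=B_n/b_n,\quad\mathcal F_n=\mathcal F(B_n,L_n,m_n).$$

Then $S_n=q_nN_n-I$. The matrix $N_n$ lies in the compact convex set of positive semidefinite matrices of trace one, on which $1/d\le|N|^2\le1$.

For fixed $n$, both $B_n$ and $1/b_n$ are bounded. So the chain rule along trajectories, followed by a change of variables, computes $D_{u_n}$ of $B_n$, $N_n$, $|N_n|^2$ and any $C^1$ function of $b_n$.

The energy inequality bounds $v_n$ and $u_n$ in $L^\infty(0,T;L^2)\cap L^2(0,T;V(\Omega))$. Since $\psi(B)\ge b-d-d\ln(b/d)$, it also gives

$$\|b_n\|_{L^\infty(0,T;H^1)}+\|\ln b_n\|_{L^\infty(0,T;L^1)}\le C.\tag{5.1}$$

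By (4.2), $\int_\Omega m_n=|\Omega|$. Also $d|S_n|^2\ge(q_n-d)^2$. The bound on $\mathcal D$ therefore yields

$$\int_Q\Big(\frac\alpha{b_n}+\beta\Big)q_n^2\le C,\qquad\text{and so}\qquad\int_Q\frac{q_n^2}{1+b_n}\le C.\tag{5.2}$$

We have

$$|\mathcal F_n|\le C\big(1+b_n+b_n|L_n|+|q_n|+\beta b_n|q_n|\big),$$

and $H^1$ embeds in $L^p$ for some $p>2$. Thus $q_n$, $S_n$ and $\mathcal F_n$ are bounded in $L^r(Q)$ for some $r>1$.

It follows that $\partial_tb_n=\operatorname{tr}\mathcal F_n-u_n\cdot\nabla b_n$ is bounded in $L^r(0,T;L^1)$. By [16],

$$b_n\to b\quad\text{in }C([0,T];L^2)\text{ and a.e. in }Q.$$

By (5.1) and Fatou's lemma, $b>0$ a.e.

For each $w\in\mathcal V(\Omega)$ and large $n$, (4.1) bounds $\frac d{dt}\int v_n\cdot w$ in $L^r(0,T)$. Hence $v_n\to v$ in $C_w([0,T];H(\Omega))$. Together with the gradient bound, this gives $v_n\to v$ in $L^2(Q)$. Since $\|u_n-v_n\|_2\le\kappa_n\|\nabla v_n\|_2$, also $u_n\to v$ in $L^2(Q)$.

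### 5.2. The region where the trace is small

The diffusion degenerates at $b=0$, and we have no uniform positive lower bound for $b_n$. The next lemma replaces the minimum principle used in [1]. For $0<\eta<1$, put $h(s)=h_\eta(s)=(1-s/\eta)_+^2$.

**Lemma 5.** *As $\eta\to0$,*

$$\omega(\eta):=\sup_n\int_Q|h'(b_n)|\,|\nabla b_n|^2+\alpha\frac{h(b_n)}{b_n}\ \longrightarrow\ 0.$$

*In particular, $\alpha/b_n$ is equi-integrable.*

**Proof.** By (5.1), $|\{b_n<\eta\}|\le C/|\ln\eta|$. By (4.2),

$$\int_Qm_nh(b_n)=\int_Qh(b_n)-\int_Q|h'(b_n)|\,|\nabla b_n|^2.\tag{5.3}$$

*Case (I).* Let $\Gamma(s)=\int_s^\infty h(\lambda)\lambda^{-1}d\lambda$. Then $0\le\Gamma(s)\le|\ln s|\mathbf 1_{\{s<\eta\}}$. By (1.3),

$$D_{u_n}\Gamma(b_n)=\alpha m_nh(b_n)-\alpha d\frac{h(b_n)}{b_n}-h(b_n)g_n,$$

where $g_n=2aL_n:N_n-\beta q_n|N_n|^2+\beta$ is bounded in $L^2(Q)$. Integrating and using (5.3), we obtain

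$$\alpha\int_Q\Big(|h'(b_n)||\nabla b_n|^2+d\frac{h(b_n)}{b_n}\Big)\le\int_{\{b_0<\eta\}}|\ln b_0|+\int_{\{b_n<\eta\}}(\alpha+|g_n|).$$

The right side tends to zero uniformly in $n$.

*Case (II).* Now $K_n$ is antisymmetric. Along a.e. trajectory, $A=B_n^{-1}$ satisfies

$$\dot A=K_nA-AK_n+\beta(m_nI-A).$$

For a symmetric matrix $A$, put $g(A)=h(\operatorname{tr}A^{-1})$ if $A>0$, and $g(A)=0$ otherwise. This function vanishes unless $A>\eta^{-1}I$, so it is $C^1$. For $A>0$, its gradient is $-h'(\operatorname{tr}A^{-1})A^{-2}\ge0$. Define

$$\mathcal H(A)=\int_0^\infty g(A-\lambda I)\,d\lambda.$$

The gradient $\mathcal H'(A)$ is positive semidefinite, commutes with $A$, and has trace $g(A)$. Therefore, along trajectories,

$$\frac d{dt}\mathcal H(B_n^{-1})\le\beta m_nh(b_n).$$

Moreover, $0\le\mathcal H(B^{-1})\le h(b)\lambda_{\min}(B^{-1})\le d\,h(b)/b$. Integrating and using (5.3), we obtain

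$$\int_Q|h'(b_n)||\nabla b_n|^2\le|\{b_n<\eta\}|+\frac d\beta\int_{\{b_0<\eta\}}\frac1{b_0}.$$

Again the right side tends to zero uniformly in $n$.

The last assertion of the lemma follows because $h\ge\frac14$ on $(0,\eta/2)$. ∎

**Lemma 6.** *$\nabla b_n\to\nabla b$ strongly in $L^2(Q)$.*

**Proof.** Let $k\ge1$ and $b^k=\min\{b,k\}$. Test (4.2) with $\varphi_n=(1-h(b_n))(b_n-b^k)$:

$$
\begin{aligned}
\int_Q(1-h(b_n))|\nabla b_n|^2={}&\int_Q(m_n-1)\varphi_n+\int_Q(1-h(b_n))\nabla b_n\cdot\nabla b^k\\
&+\int_Qh'(b_n)(b_n-b^k)|\nabla b_n|^2.
\end{aligned}
$$

The last integral is at most $k\,\omega(\eta)$ in absolute value. The second integral on the right converges to $\int_Q(1-h(b))|\nabla b^k|^2\le\|\nabla b\|_2^2$.

For the first integral, put $\ell(s)=s/(1+s)$. By (5.2), $\ell(b_n)(m_n-1)=(q_n-b_n)/(1+b_n)$ is bounded in $L^2(Q)$. For fixed $\eta$, the function $(1-h)/\ell$ is bounded and continuous on $(0,\infty)$. Hence $\varphi_n/\ell(b_n)$ converges in $L^2(Q)$ to $(b-k)_+/\ell(b)$, which is at most $2(b-k)_+$.

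Since $h\le|h'|$, we conclude that

$$\limsup_n\|\nabla b_n\|_2^2\le\|\nabla b\|_2^2+C\|(b-k)_+\|_2+(k+1)\,\omega(\eta),$$

with $C$ independent of $\eta$ and $k$. Let $\eta\to0$ and then $k\to\infty$. ∎

### 5.3. The variance estimate

Let $(L_n,q_n,N_n)$ generate a Young measure. For a function $Y$ of $(L,q,N)$, write $\bar Y=\langle Y\rangle$ and $\delta Y=Y-\bar Y$. Then $\bar L=\nabla v$ and $\bar q\in L^1(Q)$. By the gradient bound and (5.2), $\langle|L|^2\rangle$ and $\langle q^2\rangle/(1+b)$ are integrable. So all second moments are finite a.e. Put

$$e=\langle|\delta N|^2\rangle\in[0,1].$$

**Lemma 7.** *Almost everywhere in $Q$,*

$$\langle|\delta L|^2\rangle+\Big(\frac\alpha b+\beta\Big)\langle(\delta q)^2\rangle\le C\big(\bar q^{\,2}+(1+b)|\nabla v|^2\big)\,e.\tag{5.4}$$

**Proof.** *The momentum equation.* By Lemma 6, we can pass to the limit in (4.1). We obtain (W1) with $\bar S=\langle qN\rangle-I$ in place of $S$.

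Write $\rho_n=\rho_{\kappa_n}$. Testing (4.1) with $\rho_n*w$ shows that, on each cylinder $O\Subset Q$ and for large $n$,

$$\partial_tu_n-\nu\Delta u_n=\operatorname{div}\Big(\rho_n*\rho_n*\big(aS_n-\tfrac12\nabla b_n\otimes\nabla b_n\big)-\rho_n*(v_n\otimes u_n)\Big)$$

against divergence-free test functions. So Proposition 3(b) applies with $w_n=u_n-v$, $F_n=a(S_n-\bar S)$ and

$$
\begin{aligned}
R_n={}&\rho_n*\rho_n*\big(a\bar S-\tfrac12\nabla b_n\otimes\nabla b_n\big)-\rho_n*(v_n\otimes u_n)\\
&-\big(a\bar S-\tfrac12\nabla b\otimes\nabla b-v\otimes v\big),
\end{aligned}
$$

which tends to zero in $L^1(Q)$. It gives

$$\nu\langle|\delta L|^2\rangle+a\langle qN:\delta L\rangle\le0.\tag{5.5}$$

*The trace equation.* Let $\Phi(s)=s-\ln(1+s)$, so that $\Phi'=\ell$. Then

$$\partial_t\Phi(b_n)=\ell(b_n)\big(\operatorname{tr}\mathcal F_n-u_n\cdot\nabla b_n\big),\qquad\Delta\Phi(b_n)=\frac{b_n-q_n}{1+b_n}+\frac{|\nabla b_n|^2}{(1+b_n)^2}.$$

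Both sequences are equi-integrable, by §5.1 and Lemma 6. They therefore converge weakly in $L^1$ to $\partial_t\Phi(b)$ and $\Delta\Phi(b)$. So Proposition 3(a) applies to $z_n=\Phi(b_n)-\Phi(b)$.

The sequences $b_n$, $\nabla b_n$ and $u_n$ converge in measure. By (1.3), the Young-measure variables in that proposition are therefore

$$G=-\frac{\delta q}{1+b},\qquad F+G=\ell(b)\,\delta P,\qquad\text{where }P=2ab\,L:N-(\alpha+\beta b|N|^2)q.$$

Hence $\langle P\,\delta q\rangle\ge0$. Dividing by $2b$ gives

$$\tfrac12\Big\langle\Big(\frac\alpha b+\beta|N|^2\Big)q\,\delta q\Big\rangle-a\langle\delta q\,N:L\rangle\le0.\tag{5.6}$$

*The cancellation.* Add (5.5) and (5.6), and substitute $q=\bar q+\delta q$ and $L=\nabla v+\delta L$. The two terms $\pm a\langle\delta q\,N:\delta L\rangle$ cancel. Since $\delta q$ and $\delta L$ have mean zero, what remains is

$$
\begin{aligned}
\nu\langle|\delta L|^2\rangle+\tfrac12\Big\langle\Big(\frac\alpha b+\beta|N|^2\Big)(\delta q)^2\Big\rangle\le{}&-a\bar q\,\langle\delta N:\delta L\rangle+a\nabla v:\langle\delta q\,\delta N\rangle\\
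&-\tfrac\beta2\,\bar q\,\big\langle(|N|^2-|\bar N|^2)\,\delta q\big\rangle.
\end{aligned}
$$

The right side is at most

$$|a||\bar q|\,e^{1/2}\langle|\delta L|^2\rangle^{1/2}+\big(|a||\nabla v|+\beta|\bar q|\big)e^{1/2}\langle(\delta q)^2\rangle^{1/2}.$$

On the left we use $|N|^2\ge1/d$. The weight $\vartheta=\alpha/b+\beta$ satisfies $1/\vartheta\le C(1+b)$ and $\beta^2/\vartheta\le\beta$. Young's inequality now gives (5.4). ∎

### 5.4. The variance vanishes

By the chain rule and (1.3),

$$
\begin{aligned}
D_{u_n}N_n={}&K_nN_n+N_nK_n^T-2a(L_n:N_n)N_n\\
&-\beta q_n\big(N_n^2-|N_n|^2N_n\big)+\frac\alpha{b_n}(I-dN_n).
\end{aligned}
$$

The right side has the form $\mathcal M(N_n)Y_n$, where

$$Y_n=(L_n,\ \beta q_n,\ \alpha/b_n)$$

and $\mathcal M(N)$ is a linear map depending polynomially on $N$. Likewise $D_{u_n}|N_n|^2=2\mathcal M(N_n)Y_n:N_n$.

The sequence $Y_n$ is equi-integrable, by the gradient bound, (5.2) and Lemma 5. The initial values converge boundedly a.e. to $N_0=B_0/b_0$. Since $u_n\to v$ strongly, we obtain

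$$D_v\bar N=\langle\mathcal M(N)Y\rangle,\qquad D_v\langle|N|^2\rangle=2\langle\mathcal M(N)Y:N\rangle,\tag{5.7}$$

with data $N_0$ and $|N_0|^2$.

Apply (2.1) to the first equation with $\Theta=|\cdot|^2$, and subtract the result from the second. This gives $D_ve=f$ with datum $0$, where

$$f=2\langle\mathcal M(N)Y:\delta N\rangle=2\big\langle\big(\mathcal M(N)Y-\mathcal M(\bar N)\bar Y\big):\delta N\big\rangle.$$

The third component of $\delta Y$ is zero, because $b_n\to b>0$ a.e. Lemma 7 therefore gives

$$|f|\le C\big(|\bar Y|\,e+\langle|\delta Y|^2\rangle^{1/2}e^{1/2}\big)\le\gamma e,$$

where

$$\gamma=C\Big(|\bar q|+\sqrt{1+b}\,|\nabla v|+\frac\alpha b\Big)\in L^1(Q).$$

Apply (2.1) once more, with $\Theta(e)=\ln(1+e/\lambda)$ for $e\ge0$, where $\lambda>0$. For every $t$,

$$\int_\Omega\ln\Big(1+\frac{e(t)}\lambda\Big)\le\int_Q\frac{\gamma e}{\lambda+e}\le\|\gamma\|_{L^1(Q)}.$$

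Letting $\lambda\to0$ shows that $e=0$ a.e. By (5.4), the variances of $L$ and $q$ vanish too. After passing to a subsequence,

$$N_n\to\bar N,\qquad L_n\to\nabla v,\qquad q_n\to\bar q\qquad\text{a.e. in }Q.\tag{5.8}$$

### 5.5. Conclusion

Define $B=b\bar N$ and $m=\bar q/b$. Then $B_n\to B$ and $m_n\to m$ a.e. By (5.8), the $L^r$ bounds and Vitali's theorem,

$$q_n\to bm,\qquad S_n\to mB-I,\qquad\mathcal F_n\to\mathcal F(B,\nabla v,m)\qquad\text{in }L^1(Q).$$

Also $B_n\to B$ in $L^2(Q)$. This proves (W1) and (W2). Testing (4.2) with $b_n\varphi$ and using Lemma 6 proves (W3).

In case (I), write $m_n=(q_n/\sqrt{b_n})\,b_n^{-1/2}$. This sequence is equi-integrable by (5.2) and Lemma 5. So $m_n\to m$ in $L^1(Q)$, and (4.2) itself passes to the limit. If $a=0$, property (1.6) passes to the limit as well.

By (5.7) and the renormalisation theorem, $\bar N\in C([0,T];L^1)$ and $\bar N(0)=N_0$. Since $\bar N$ is bounded and $b\in C([0,T];L^2)$, we get $B\in C([0,T];L^2)$ and $B(0)=B_0$. By (5.1), $b\in C_w([0,T];H^1)$.

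Extend $\psi$ by $+\infty$ to singular positive semidefinite matrices. The extension is lower semicontinuous, so Fatou's lemma shows that $B>0$ a.e. Fatou's lemma and weak lower semicontinuity then give (1.5) for a.e. $t$.

Each of the three terms of $E(v(t),B(t))$ is lower semicontinuous in $t$. Hence (1.5) holds for every $t$, and every $B(t)$ is positive definite a.e.

Finally, (1.5) and lower semicontinuity force each of these three terms to converge to its initial value as $t\to0$. Together with weak continuity, this gives $v(t)\to v_0$ in $L^2$ and $b(t)\to b_0$ in $H^1$. Theorem 1 is proved. ∎

## 6. Proof of Corollary 2

Apply case (II) with $B_0=s_0I$. The assumptions imply $\ln s_0\in L^1$. By (1.6), $B=sI$, so we obtain a weak solution of (1.2).

Now suppose that $s_0,1/s_0\in L^\infty$. Then $b$ and $1/b$ are bounded by (1.6), and $m\in L^2(Q)$ by (1.5). By approximation, (W3) holds for all $\varphi\in L^2(0,T;H^1)\cap L^\infty(Q)$. Replacing $\varphi$ by $\varphi/b$ gives $m=1-\Delta_Nb$. Hence $\Delta s$ and $\partial_ts+v\cdot\nabla s$ belong to $L^2(Q)$. The equation for $s$ holds a.e., together with the weak Neumann condition.

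In [1], the momentum equation is tested with $w\in V(\Omega)\cap H^{d+1}$, and such fields are Lipschitz. Approximate $w$ using a partition of unity, inward translations and mollification. The approximations have compact support, uniformly bounded gradients, and converge to $w$ in $H^1$. Their divergences tend to zero in $W_0^{1,p}$ for any fixed $p>d$.

Bogovskiĭ's right inverse of the divergence preserves $C_c^\infty(\Omega)$ and is bounded from mean-zero $W^{1,p}_0$ to $W^{2,p}_0$ [17, §III.3]. It therefore makes the approximations divergence-free with an error tending to zero in $C^1$. The stress lies in $L^1(Q)$, so (W1) extends to $w$, and $\partial_tv\in L^1(0,T;(V(\Omega)\cap H^{d+1})^*)$.

The energy inequality and the attainment of the initial data in [1] are those of Theorem 1, written for $B=sI$. ∎
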